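\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dip}{\upsilon}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\begin{document}

\title[Repeated wave breaking]{Repeated wave breaking in the conservative Camassa--Holm flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

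\keywords{Camassa--Holm equation, wave breaking, conservative solutions, Weyl--Titchmarsh functions, oscillation theory}
\subjclass[2020]{Primary 37K15, 35B44; Secondary 34B20, 34C10, 31A05}

\begin{abstract}
We use the isospectral problem of the conservative Camassa--Holm flow to count how often a solution breaks. For arbitrary initial data in $H^1(\R)$, the number of breaking times on a characteristic is the smaller of two indices of the initial momentum. In particular, a smooth solution that breaks once does so infinitely often. For decaying momentum, the number of breaking times and the number of singular points grow asymptotically like constant multiples of $t^{1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to follow the singularities of global conservative solutions of the Camassa--Holm equation
\begin{align}\label{eqnCH}
 u_t-u_{xxt}=2u_xu_{xx}-3uu_x+uu_{xxx}
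\end{align}
for all times. Our tool is the spectral problem
\begin{align}\label{eqnISP}
 -f''+\frac14 f=z\,\omega f+z^2\dip f,
\end{align}
where $\omega=u-u_{xx}$ is the momentum and the measure $\dip$ is the part of the energy that is concentrated on a null set. Eckhardt and Kostenko identified \eqref{eqnISP} as the isospectral problem of the conservative flow \cite{ConservMP} and developed its spectral theory on intervals, semi-axes and the line \cite{Pencil}.

Smooth solutions of \eqref{eqnCH} can break, which means that the slope becomes infinite while the solution stays bounded \cite{caho93,coes98}. By a theorem of McKean \cite{mc98,mc04} (see also \cite{jnz12}), this happens precisely when some positive part of the initial momentum $\omega_0=u_0-u_0''$ lies to the left of some negative part. For further criteria we refer to \cite{br14} and the recent preprints \cite{complete26,lly26}. Every $u_0\in H^1(\R)$ gives rise to a unique global conservative solution \cite{bcz15,brco07,hora07}, and for decaying data this solution splits into a train of peakons \cite{ec17,ecte13}. Much less is known about its singularities after the first one. Generic solutions are piecewise smooth \cite{lizh17}, and the formation of cusps just after the first breaking is described in \cite{kikw26}. Breaking times are separated on each characteristic, although those of different characteristics may accumulate \cite{gr16}. Multi-peakons collide only finitely often \cite{besasz00,ConservMP}. To the best of our knowledge, it was not known whether a smooth solution ever stops breaking.

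We will see that it never does. Let $\kappa_+(\xi)$ be the positive index of the quadratic form $f\mapsto\omega_0(f^2)$ on $H^1_0(-\infty,\xi)$, and let $\kappa_-(\xi)$ be its negative index on $H^1_0(\xi,\infty)$. Denote by $N(t,\xi)$ the number of times in $(0,t]$ at which the characteristic starting at $\xi$ breaks. In Section~\ref{secCount} we prove that
\begin{align}\label{eqnIntroCount}
 \lim_{t\to\infty}N(t,\xi)=\min\{\kappa_+(\xi),\kappa_-(\xi)\}
\end{align}
for every $u_0\in H^1(\R)$ and almost every $\xi$ (Theorem~\ref{thmCount}). McKean's theorem is the statement about when this number vanishes for all $\xi$. If $u_0$ is continuously differentiable, then \eqref{eqnIntroCount} holds for every $\xi$ and the number is either zero or infinite.

In Section~\ref{secRate} we determine the rate. For bounded and decaying momentum with an arbitrary pattern of signs, the limit
\begin{align}
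 \cN(\xi)=\lim_{t\to\infty}t^{-1/3}N(t,\xi)
\end{align}
exists, and it is positive whenever the characteristic breaks at all (Theorem~\ref{thmRate}). In Section~\ref{secCusps} we deduce the same law for the number of points at which $u(t,\cdot\,)$ is singular, provided that $\omega_0$ is continuous and changes sign finitely often (Theorem~\ref{thmCusps}). In general, the constants are characterized by a nonlinear boundary value problem, which we solve in closed form only in a balanced case. For example, if $\omega_0$ is also odd, nonzero and non-negative on $(-\infty,0)$, then the number of singular points at time $t$ is asymptotic to
\begin{align}\label{eqnLemniscate}
 \frac{3}{2\pi}\biggl(\frac{4}{\varpi}\int_{-\infty}^0\sqrt{\omega_0(x)}\,dx\biggr)^{2/3}t^{1/3},\qquad \varpi=2\int_0^1\frac{dx}{\sqrt{1-x^4}}.
\end{align}

All proofs work on a single characteristic, as prepared in Section~\ref{secChar}. There the time part of the Lax pair is a second quadratic pencil, and its solution at $z=\infty$ is a square root of the Jacobian of the flow. Breaking times are thus the subject of an oscillation theory, in which each of them corresponds to an eigenvalue of \eqref{eqnISP} on a semi-axis passing through infinity. Several ingredients have a history. The linear equation for the square root of the Jacobian is known; see \cite{lee17,lly26} for its use. The pencil in time reflects the link with the AKNS hierarchy found in \cite{clz06}, and Riccati flows of Weyl--Titchmarsh functions are familiar from reflectionless potentials \cite{ma91}. Lemma~\ref{lemRiccati} can be viewed as a spectral version of blow-up arguments like the one in \cite{br14}, and the limit problem in Section~\ref{secRate} is of Lax--Levermore type \cite{lale83}.

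\subsection*{Notation}
We identify $\omega_0$ with the functional $\omega_0(\varphi)=\int_\R(u_0\varphi+u_0'\varphi')\,dx$ on $H^1(\R)$. The positive (negative) index of a quadratic form is the supremum of the dimensions of subspaces on which it is positive (negative) definite. When $\omega_0$ is a measure, $\kappa_+(\xi)$ is the number of points of $(-\infty,\xi)$ in the support of its positive part, and similarly for $\kappa_-(\xi)$. A Herglotz--Nevanlinna function maps the upper half-plane analytically into its closure and is extended to the lower half-plane by reflection. Square roots have non-negative real part unless stated otherwise. The letter $C$ stands for constants that do not depend on time.

\section{The isospectral problem along a characteristic}\label{secChar}

Throughout this article, $u$ is the global conservative solution with real initial data $u_0\in H^1(\R)$ and without concentrated energy at time zero.

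\subsection{Lagrangian variables}

We need the following facts from \cite{brco07,hora07} (summarized in \cite[Section~2]{gr16}), where we label characteristics by their initial positions. There are continuous functions $y$, $U$, $P$, $Q$ of $(t,\xi)\in[0,\infty)\times\R$ with
\begin{align}
 y(0,\xi)=\xi,\qquad U=u(t,y),\qquad y_t=U,\qquad U_t=-Q.
\end{align}
The functions $U$, $P$, $Q$ are bounded, and $U$, $P$ tend to zero as $|\xi|\to\infty$. The functions $y$, $U$, $P$ are locally absolutely continuous in $\xi$ with $P_\xi=Qy_\xi$. For almost every $\xi$,
\begin{align}\label{eqnLagr}
 y_{\xi t}=U_\xi,\qquad U_{\xi t}=\tfrac12h+(U^2-P)y_\xi,\qquad h_t=2(U^2-P)U_\xi,
\end{align}
where $h(0,\xi)=u_0'(\xi)^2$. The energy $\int_\R(U^2y_\xi+h)\,d\xi$ is finite and constant in time. The measure $\dip$ in \eqref{eqnISP} is the image under $y$ of $h\,d\xi$ restricted to $\{y_\xi=0\}$.

We call $\xi$ \emph{regular} if it is a Lebesgue point of $u_0'$ in the $L^2$ sense. Almost all points are regular, and all are if $u_0\in C^1(\R)$. For regular $\xi$, let $\psi$ be the solution of
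\begin{align}\label{eqnPsi}
 \psi_{tt}=\tfrac12(U^2-P)\psi,\qquad \psi(0,\xi)=1,\qquad \psi_t(0,\xi)=\tfrac12u_0'(\xi).
\end{align}
Uniqueness for the linear system \eqref{eqnLagr} shows that
\begin{align}\label{eqnSquares}
 y_\xi=\psi^2,\qquad U_\xi=2\psi\psi_t,\qquad h=4\psi_t^2.
\end{align}
As $\psi$ is an affine function of $u_0'(\xi)$ with continuous coefficients, the first two identities hold at every regular point. Hence the slope of $u$ on the characteristic is
\begin{align}
 v=2\psi_t/\psi.
\end{align}
It tends to $-\infty$ as a zero of $\psi(\,\cdot\,,\xi)$ is approached from below and returns from $+\infty$. These zeros, which are simple, are the \emph{breaking times} of the characteristic, and $N(t,\xi)$ is their number in $(0,t]$.

\subsection{Weyl--Titchmarsh functions}

With the quasi-derivative $g=f_x-zu_xf$, the Lax pair for the vector $(f,g)$ in Lagrangian variables reads
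\begin{align}
 \label{eqnX} \partial_\xi\begin{pmatrix}f\\g\end{pmatrix}&=\cX\begin{pmatrix}f\\g\end{pmatrix}, & \cX&=\begin{pmatrix}zU_\xi&y_\xi\\ (\frac14-zU)y_\xi-z^2h&-zU_\xi\end{pmatrix},\\
 \label{eqnT} \partial_t\begin{pmatrix}f\\g\end{pmatrix}&=\cT\begin{pmatrix}f\\g\end{pmatrix}, & \cT&=\begin{pmatrix}0&-\frac1{2z}\\ -\frac1{8z}+\frac U2-z(U^2-P)&0\end{pmatrix}.
\end{align}
The first system is \eqref{eqnISP} at time $t$.

\begin{lemma}\label{lemWeyl}
For every $t\geq0$ and $z\in\C$, the solutions of \eqref{eqnX} that are bounded near $\pm\infty$ form a one-dimensional space, which depends analytically on $z$. They decay exponentially and satisfy $g/f=\mp\frac12+\OO(z)$ as $z\to0$, uniformly in $t$ and $\xi$. For $z\neq0$, the evolution \eqref{eqnT} maps the space at time zero onto the one at time $t$.
\end{lemma}

\begin{proof}
Let $\cX_0$ be the value of $\cX$ at $z=0$. The corresponding system has the solutions $\E^{\pm y/2}(1,\pm\frac12)$ and thus an exponential dichotomy. Since $U_\xi^2=y_\xi h$, the Cauchy--Schwarz inequality gives
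\begin{align*}
 \int_{\xi_0}^\infty\E^{-|y(t,\xi)-y(t,\eta)|/4}\,\|(\cX-\cX_0)(t,\eta)\|\,d\eta\leq C\bigl(|z|\mathcal{E}^{1/2}+|z|^2\mathcal{E}\bigr),
\end{align*}
where $\mathcal{E}$ is the energy in $(\xi_0,\infty)$. This is small if $z$ is small, or if $z$ is bounded and $\xi_0$ is large. In both cases, the Lyapunov--Perron integral equation for the bounded solutions on $[\xi_0,\infty)$ is solved by a Neumann series, in the supremum norm with weight $1$ as well as with weight $\E^{y/4}$. This proves the first two claims near $+\infty$, and the other endpoint is analogous.

A direct calculation with \eqref{eqnLagr}, $U_t=-Q$ and $P_\xi=Qy_\xi$ shows that $\cX_t-\cT_\xi+[\cX,\cT]=0$. Thus \eqref{eqnT} preserves solutions of \eqref{eqnX}. It preserves boundedness because $\cT$ is bounded.
\end{proof}

From now on we fix a regular point $\xi$, mostly suppress it in the notation, and use the spectral parameter $\zeta=1/z$. Let $(f_\pm,g_\pm)(t,\zeta)$ be the values at $\xi$ of a non-trivial solution from Lemma~\ref{lemWeyl} that evolves according to \eqref{eqnT}. The Weyl--Titchmarsh functions of the two semi-axes are
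\begin{align}
 M_\pm(t,\zeta)=\pm\zeta\,\frac{g_\pm(t,\zeta)}{f_\pm(t,\zeta)},
\end{align}
and they are meromorphic for $\zeta\neq0$; compare \cite[Section~4.3]{Pencil}. By \eqref{eqnT}, the functions $f_\pm$ satisfy $\partial_tf_\pm=\mp\frac12M_\pm f_\pm$ and solve
\begin{align}\label{eqnTime}
 f_{tt}=q(t,\zeta)f,\qquad q(t,\zeta)=\frac{\zeta^2}{16}-\frac{\zeta U}{4}+\frac{U^2-P}{2}.
\end{align}
For $\zeta=0$ this is the equation \eqref{eqnPsi}. We also obtain the Riccati equations
\begin{align}\label{eqnRic}
 \pm\partial_tM_\pm=\tfrac12M_\pm^2-2q.
\end{align}
With $D=-\frac12(M_++M_-)$, the product $f_+f_-D$ is a Wronskian of \eqref{eqnTime} and hence independent of $t$.

\begin{lemma}\label{lemM}
There are non-negative measures $\sigma_\pm(t)$, with supports and total masses bounded uniformly in $t$ and discrete outside of zero, such that
\begin{align}\label{eqnMrep}
 M_\pm(t,\zeta)=U(t)-\frac\zeta2+\int_\R\frac{d\sigma_\pm(t,s)}{\zeta-s}.
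\end{align}
If $\psi(t)\neq0$, then $M_\pm(t,\I\eta)\to\mp v(t)$ as $\eta\downarrow0$.
\end{lemma}

\begin{proof}
For solutions of \eqref{eqnX}, one gets from \eqref{eqnSquares} the Lagrange identity
\begin{align*}
 \partial_\xi\im(\zeta gf^\ast)=\im\zeta\,\bigl(\tfrac14|\psi f|^2+|2z\psi_tf+\psi g|^2\bigr).
\end{align*}
Hence $f_\pm\neq0$ for non-real $\zeta$, and $-M_\pm$ are Herglotz--Nevanlinna functions. By Lemma~\ref{lemWeyl}, the functions $M_\pm+\zeta/2$ are analytic and bounded near $\zeta=\infty$, uniformly in $t$. This gives \eqref{eqnMrep} with some constant term, which equals $U$ by a comparison of the coefficients of $\zeta$ in \eqref{eqnRic}.

For the last claim, first let $t=0$ and $z=\I r$ with $r\to\infty$. Consider $f$ and $G=g/z$ for the solution that decays at $+\infty$ as functions of $s=r(x-\xi)$, normalized to a unit vector at $s=0$. Since $\xi$ is regular, the coefficients of the rescaled system converge in $L^1_\loc$. Every limit point is therefore a non-trivial solution of
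\begin{align*}
 f_s=\I(vf+G),\qquad G_s=-\I v(vf+G),\qquad v=u_0'(\xi),
\end{align*}
with $\im(Gf^\ast)\geq0$. Here $b=vf+G$ is constant and $\im(Gf^\ast)=\im(bf(0)^\ast)-|b|^2s$, so that $b=0$. Thus $M_+=G/f\to-v$, and in the same way $M_-\to v$. It follows that the solutions $f_\pm(\,\cdot\,,\I\eta)/f_\pm(0,\I\eta)$ of \eqref{eqnTime} converge to $\psi$ in $C^1_\loc$, which proves the claim for all $t$.
\end{proof}

If $\psi(t)\neq0$, then taking imaginary and real parts in the last claim shows that $\sigma_\pm(t,\{0\})=0$ and
\begin{align}\label{eqnPV}
 U(t)\pm v(t)=\lim_{\eta\downarrow0}\int_\R\frac{s\,d\sigma_\pm(t,s)}{s^2+\eta^2}.
\end{align}
By poles of $M_\pm$ we always mean nonzero ones. At time zero, they are the nonzero eigenvalues of the compact self-adjoint operator that represents the form $\omega_0(|f|^2)$ on $H^1_0$ of the respective semi-axis, with the norm $\int\frac14|f|^2+|f'|^2$. These eigenvalues are simple. Hence $M_-(0,\cdot\,)$ has exactly $\kappa_+(\xi)$ positive poles and $M_+(0,\cdot\,)$ has exactly $\kappa_-(\xi)$ negative poles.

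\subsection{Oscillation theory in time}

For real $s\neq0$, let $\nu_\pm(t,s)$ be the number of zeros of $f_\pm(\,\cdot\,,s)$ in $(0,t]$. Let $d_\pm(t,s)$ be the number of poles of $M_\pm(t,\cdot\,)$ in $(s,\infty)$ if $s>0$, and in $(-\infty,s)$ if $s<0$. For non-real $\zeta$ we set
\begin{align}
 F_\pm(t,\zeta)=\mp\frac12\int_0^tM_\pm(\tau,\zeta)\,d\tau,\qquad\text{so that}\qquad \E^{F_\pm(t,\zeta)}=\frac{f_\pm(t,\zeta)}{f_\pm(0,\zeta)}.
\end{align}

\begin{lemma}\label{lemShift}
If $s\neq0$ is not a pole of $M_\pm(0,\cdot\,)$ or $M_\pm(t,\cdot\,)$, then
\begin{align}\label{eqnShift}
 \nu_\pm(t,s)=\pm\sgn(s)\bigl(d_\pm(t,s)-d_\pm(0,s)\bigr).
\end{align}
Moreover,
\begin{align}\label{eqnFrep}
 \pm F_\pm(t,\zeta)=\frac{t\zeta}4-\frac{y(t)-\xi}2+\int_\R\frac{\nu_\pm(t,s)}{s-\zeta}\,ds.
\end{align}
\end{lemma}

\begin{proof}
On each of the two regions $s>0$ and $s<0$, define a continuous Pr\"ufer angle $\theta(t,s)$ by $\cot\theta=\mp\frac12M_\pm$ and $\theta\in(0,\pi)$ for large $|s|$. As a function of $t$, it crosses multiples of $\pi$ upwards, exactly at the zeros of $f_\pm$. By \eqref{eqnMrep}, the function $\pm\theta$ is strictly decreasing in $s$, and $\theta$ crosses multiples of $\pi$ exactly at the poles of $M_\pm$. This gives \eqref{eqnShift}.

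The Herglotz--Nevanlinna function $\pm F_\pm$ is real on the real axis near infinity. Its exponential is meromorphic for $\zeta\neq0$, and the zeros and poles come from the simple zeros of $f_\pm(t,\cdot\,)$ and $f_\pm(0,\cdot\,)$. By \eqref{eqnShift}, its imaginary part thus has the boundary values $\pi\nu_\pm(t,s)$, and its representing measure has no singular part outside of zero. There is no mass at zero either, since $\sigma_\pm(\tau,\{0\})=0$ for almost all $\tau$. The first two terms in \eqref{eqnFrep} come from \eqref{eqnMrep} and $y_t=U$.
\end{proof}

Let $S(t,\zeta)$ be the solution of \eqref{eqnTime} with $S=0$ and $S_t=1$ at time zero. It is entire in $\zeta$ and given by
\begin{align}\label{eqnS}
 S(t,\zeta)=\frac{\E^{F_+(t,\zeta)}-\E^{F_-(t,\zeta)}}{D(0,\zeta)}.
\end{align}
For $s\in\R$, let $\nu_0(t,s)$ be the number of zeros of $S(\,\cdot\,,s)$ in $(0,t]$. It vanishes for large $|s|$, and Sturm's separation theorem gives
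\begin{align}\label{eqnSturm}
 \nu_0(t,s)\leq\nu_\pm(t,s)\leq\nu_0(t,s)+1,\qquad \nu_0(t,0)\leq N(t)\leq\nu_0(t,0)+1.
\end{align}

\begin{lemma}\label{lemUni}
Let $t>0$. The variation of $\nu_0(t,\cdot\,)$ on a compact interval is at most the number of zeros of $S(t,\cdot\,)$ in it, counted with multiplicity. Moreover,
\begin{align}\label{eqnUni}
 N(t)\geq\min\{\nu_+(t,s_1),\nu_+(t,s_2)\}-2,\qquad s_1<0<s_2.
\end{align}
\end{lemma}

\begin{proof}
The number $\nu_0$ is the integer part of $\vartheta/\pi$, where $\vartheta$ is the Pr\"ufer angle of $S$. So it can change only at zeros of $S(t,\cdot\,)$, by at most one on either side. It changes on both sides only if $S(t,\cdot\,)$ keeps its sign, in which case the zero is multiple. This proves the first claim.

Set $w=t\zeta/4-(y(t)-\xi)/2$. By \eqref{eqnMrep}, \eqref{eqnFrep} and \eqref{eqnS}, we have
\begin{align*}
 \tfrac14\zeta S(t,\zeta)=\sinh w+\OO\bigl(\E^{|\re w|}/|\zeta|\bigr),\qquad|\zeta|\to\infty.
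\end{align*}
By Rouch\'e's theorem, $S(t,\cdot\,)$ has exactly $2J$ zeros in the disc $|w|<\pi(J+\frac12)$ for large integers $J$. Now write $F_+-F_-=2w+F_0$. In the upper half-plane we have $0\leq\im F_0\leq\pi L$, where $L=2\max\nu_0(t,\cdot\,)+2$. For an integer $j>L/2$, the map
\begin{align*}
 \zeta\mapsto\frac2t\bigl(y(t)-\xi+2\pi\I j-F_0(\zeta)\bigr)
\end{align*}
sends the half-plane $\im\zeta\geq2\pi(2j-L)/t$ into a bounded subset of itself, so it has a fixed point $\zeta_j$. There $F_+-F_-=2\pi\I j$. Hence the points $\zeta_j$ and $\zeta_j^\ast$ are distinct non-real zeros of $S(t,\cdot\,)$. Since $w=\pi\I j+o(1)$ at $\zeta_j$ as $j\to\infty$, those with $j\leq J$ lie in our disc when $J$ is large. This leaves at most $L$ real zeros, so the total variation of $\nu_0(t,\cdot\,)$ is at most $L$.

On the other hand, suppose that the maximum of $\nu_0(t,\cdot\,)$ is attained in $[0,\infty)$. Then the total variation is at least $2\max\nu_0(t,\cdot\,)+2(\nu_0(t,s_1)-\nu_0(t,0))$, and thus $\nu_0(t,0)\geq\nu_0(t,s_1)-1$. Otherwise the same holds with $s_2$. It remains to use \eqref{eqnSturm}.
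\end{proof}

\section{The number of breaking times}\label{secCount}

We first show that each breaking time uses up one positive eigenvalue on the left and one negative eigenvalue on the right.

\begin{lemma}\label{lemDrop}
If $\psi(t)\neq0$, then $M_-(t,\cdot\,)$ has exactly $\kappa_+(\xi)-N(t)$ positive poles and $M_+(t,\cdot\,)$ has exactly $\kappa_-(\xi)-N(t)$ negative poles.
\end{lemma}

\begin{proof}
We consider $M_+$, the other case being analogous, and let $s\uparrow0$ in \eqref{eqnShift}. As $\nu_+(t,s)$ stays bounded by Sturm's comparison theorem, the claim follows if $\kappa_-(\xi)=\infty$. Otherwise, \eqref{eqnPV} and monotone convergence show that $\int d\sigma_+(0,s)/s$ converges absolutely to $U(0)+v(0)$, and then that $M_+(0,s)\to-v(0)$ as $s\uparrow0$. Hence $f_+(\,\cdot\,,s)/f_+(0,s)\to\psi$ in $C^1[0,t]$, so that $\nu_+(t,s)=N(t)$ for small negative $s$.
\end{proof}

The main step is to show that breaking goes on until one of the two supplies is exhausted.

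\begin{lemma}\label{lemRiccati}
Suppose that $\psi$ has no zeros in $[t_0,\infty)$. Then for all but countably many $t_1>t_0$, either $M_-(t_1,\cdot\,)$ has no positive pole or $M_+(t_1,\cdot\,)$ has no negative pole.
\end{lemma}

\begin{proof}
If $s$ is a common pole of $M_+(t,\cdot\,)$ and $M_-(t,\cdot\,)$, then $s$ is one of the countably many zeros of the Wronskian of $f_+$ and $f_-$, and $t$ is a zero of $f_+(\,\cdot\,,s)$. So we may fix $t_1>t_0$ at which there is no common pole. Assume that $M_-(t_1,\cdot\,)$ has a positive pole $\mu$ and that $M_+(t_1,\cdot\,)$ has a negative pole. We will construct a continuous function $\Phi$ on $[t_1,\infty)$ that blows up in finite time.

Write $\sigma=\sigma_+(t)$, $I=\sigma(\R)$, $\alpha=U+v$ and $\gamma(\zeta)=\int d\sigma(s)/(\zeta-s)$. Letting $\zeta\to\infty$ in \eqref{eqnRic} gives $U_t=P-\frac12U^2-\frac12I$. Together with \eqref{eqnRic} and $v_t=U^2-P-\frac12v^2$, this yields
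\begin{align}\label{eqnGamma}
 \gamma_t=\Bigl(U-\frac\zeta2\Bigr)\gamma+\frac{\gamma^2}2+\frac I2,\qquad\alpha_t=U\alpha-\frac{\alpha^2}2-\frac I2.
\end{align}
Let $k_j$ be finitely many distinct positive zeros of $D(t_1,\cdot\,)$ and let $c_j\in\R$. Define
\begin{align*}
 a_j(t)=\E^{-(t-t_1)k_j/4}\frac{f_+(t,k_j)}{f_+(t_1,k_j)},\qquad \Lambda(\zeta,\eta)=\alpha+\frac{\eta\gamma(\zeta)-\zeta\gamma(\eta)}{\eta-\zeta},
\end{align*}
where $\Lambda$ is extended to the diagonal by continuity, and set
\begin{align*}
 \Phi=\sum_{i,j}c_ic_ja_ia_j\Lambda(k_i,k_j).
\end{align*}
Since $f_+$ and $\gamma f_+$ are continuous in $t$ and analytic in $\zeta$ near each $k_j$, the function $\Phi$ is continuous on $[t_1,\infty)$. In the following calculations we avoid the discrete set of times at which some $a_j$ vanishes.

From \eqref{eqnGamma} and $\partial_ta_j=-\frac12(U+\gamma(k_j))a_j$ we get
\begin{align*}
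 \partial_t\bigl(a_ia_j\Lambda(k_i,k_j)\bigr)=-\frac{a_ia_j}2\biggl((\alpha+\gamma(k_i))(\alpha+\gamma(k_j))+\int\frac{k_ik_j\,d\sigma(s)}{(k_i-s)(k_j-s)}\biggr).
\end{align*}
In terms of
\begin{align*}
 H_0&=\sum_jc_ja_j, & H(s)&=\sum_j\frac{c_ja_j}{k_j-s},\\
 Y_0&=\alpha H_0+\int H\,d\sigma, & Y(s)&=H_0+sH(s)=\sum_j\frac{c_ja_jk_j}{k_j-s},
\end{align*}
we therefore have
\begin{align}\label{eqnPhi}
 \Phi=H_0Y_0+\int HY\,d\sigma,\qquad\Phi_t=-\frac12\Bigl(Y_0^2+\int Y^2\,d\sigma\Bigr).
\end{align}
The solutions $f_+$ and $f_-$ are proportional at $k_j$, and $f_+f_-D$ is independent of time. Differentiating with respect to $\zeta$ shows that $f_+(t,k_j)^2\,\partial_\zeta D(t,k_j)$ is independent of time too. As $k_j>0$, we obtain from \eqref{eqnMrep} that
\begin{align*}
 a_j^2\Bigl(1+\int\frac{d\sigma(s)}{(k_j-s)^2}\Bigr)\leq2a_j^2\,\partial_\zeta D(t,k_j)\leq C.
\end{align*}
Hence $H_0^2+\int H^2d\sigma$ is bounded, and \eqref{eqnPhi} gives $\Phi_t\leq-c\,\Phi^2$ for some $c>0$. We arrive at a contradiction once we can arrange that $\Phi(t_1)<0$.

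From now on, let $t=t_1$. To each positive pole $p$ of $M_+$ or $M_-$ assign the zero $k(p)$ of $D$ between $p$ and the next larger pole of $D$ (or infinity). These zeros are distinct. For $0<\varepsilon<\mu$, set
\begin{align*}
 \Pi(s)=\prod_{p}\frac{p-s}{k(p)-s},\qquad\rho(s)=\frac1{k(\mu)-s},
\end{align*}
where the product runs over the finitely many poles $p>\varepsilon$ of $M_+$. By partial fractions, we can choose the $k_j$ and $c_j$ such that $Y=\Pi\rho$. Since $H_0=Y(0)$, we get
\begin{align*}
 \Phi(t_1)=\alpha Y(0)^2+\int\frac{Y(s)^2-Y(0)^2}s\,d\sigma(s).
\end{align*}
The function $\Pi$ vanishes on the support of $\sigma$ in $(\varepsilon,\infty)$, and it is positive and non-increasing on $(-\infty,\varepsilon]$. Therefore,
\begin{align*}
 \frac{\Phi(t_1)}{\Pi(0)^2}\leq\rho(0)^2\Bigl(\alpha-\int_{(\varepsilon,\infty)}\frac{d\sigma(s)}s\Bigr)+\int_{(-\infty,\varepsilon]}\frac{\rho(s)^2-\rho(0)^2}s\,d\sigma(s).
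\end{align*}
By \eqref{eqnPV} and monotone convergence, the bracket tends to $\int_{(-\infty,0)}d\sigma(s)/s$ as $\varepsilon\downarrow0$, also when this integral is $-\infty$. The right-hand side thus tends to $\int_{(-\infty,0)}\rho(s)^2d\sigma(s)/s$, which is negative because $M_+$ has a negative pole.
\end{proof}

\begin{theorem}\label{thmCount}
For every $u_0\in H^1(\R)$ and every regular point $\xi$, the characteristic starting at $\xi$ has exactly $\min\{\kappa_+(\xi),\kappa_-(\xi)\}$ breaking times in $(0,\infty)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lemDrop} shows that there are at most this many. If there were fewer, then by the same lemma $M_-$ would have a positive pole and $M_+$ a negative pole at all large times. This contradicts Lemma~\ref{lemRiccati}.
\end{proof}

For multi-peakons, this count can also be read off from the description of collisions in \cite{besasz00}. For smooth data the outcome is quite different. If $u_0\in C^1(\R)$, then $\psi$ and $\psi_t$ are continuous in $(t,\xi)$, and so
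\begin{align}
 \Sigma(t)=\{y(t,\xi)\,|\,\psi(t,\xi)=0\}
\end{align}
is the set of points near which $u(t,\cdot\,)$ fails to be Lipschitz continuous. Since the zeros of $\psi$ are simple, the $j$-th breaking time $T_j\colon\R\to(0,\infty]$ is continuous. By \eqref{eqnSquares}, the points of $\Sigma(t)$ correspond one-to-one to the connected components of the sets $\{T_j=t\}$, $j\geq1$.

\begin{corollary}\label{corInfinite}
Let $u_0\in C^1(\R)\cap H^1(\R)$. The characteristic starting at $\xi$ never breaks if $\omega_0\leq0$ on $(-\infty,\xi)$ or $\omega_0\geq0$ on $(\xi,\infty)$. Otherwise it breaks infinitely often. Moreover, either $\Sigma(t)$ is empty for all $t\geq0$ or $\#\Sigma(t)\to\infty$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Suppose that $\kappa_+(\xi)$ is finite. Functions with disjoint supports are orthogonal with respect to our form, so all but finitely many points of $(-\infty,\xi)$ have a neighborhood on which $\omega_0\leq0$. The continuous function $u_0'(x)-\int_0^xu_0$ is non-decreasing on these neighborhoods and hence on all of $(-\infty,\xi)$. Thus $\omega_0\leq0$ there and $\kappa_+(\xi)=0$. The same reasoning applies to $\kappa_-(\xi)$, and the first claims follow from Theorem~\ref{thmCount}.

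Along a sequence $\xi'\to\infty$ with $u_0'(\xi')\to0$, equation \eqref{eqnPsi} shows that $\psi(\,\cdot\,,\xi')\to1$ uniformly on $[0,t]$. Hence each $T_j$ with $j\leq N(t,\xi)$ takes the value $t$, so that $\#\Sigma(t)\geq N(t,\xi)$.
\end{proof}

\section{The rate of breaking}\label{secRate}

The growth of $N(t,\xi)$ will be determined under the following assumption. It holds for all Schwartz functions $u_0$ and implies that $u_0\in C^1(\R)$.

\begin{hypothesis}\label{hypDecay}
The momentum $\omega_0$ is a function with $|\omega_0(x)|\leq\varrho(|x|)^2$ for some bounded, non-increasing and integrable function $\varrho$ on $[0,\infty)$.
\end{hypothesis}

The hypothesis is invariant under translations, so we may take $\xi=0$. With the positive and negative parts $\omega_0^\pm$ of $\omega_0$, we define for $x\in[-\infty,\infty]$
\begin{align}
 \ell_\pm(x)=\int_x^0\sqrt{\omega_0^\pm(r)}\,dr,\qquad e_x(\zeta)=\ell_+(x)\re\sqrt{-1/\zeta}+\ell_-(x)\re\sqrt{1/\zeta}.
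\end{align}
The function $e_x$ is continuous on $\C\backslash\{0\}$ and depends continuously and monotonically on $x$. Its Laplacian on $\C\backslash\{0\}$ is carried by the real axis, with density $\ell_\pm(x)|s|^{-3/2}$ for $\pm s>0$. We will also use the locally integrable function
\begin{align}
 \Theta(\zeta)=\int_\R\frac{|s|^{-1/2}}{|s-\zeta|}\,ds\leq C|\zeta|^{-1/2}\Bigl(1+\log\frac{|\zeta|}{|\im\zeta|}\Bigr).
\end{align}

\subsection{Solutions at time zero}

The asymptotics in the next lemma are of a well-known kind (compare \cite{be89}). We include a proof, as we need them up to the singular endpoints.

\begin{lemma}\label{lemWKB}
At time zero, \eqref{eqnISP} has solutions $\phi_\pm(x,z)$ that are entire in $z$ and satisfy $\E^{\pm x/2}\phi_\pm(x,z)\to1$ as $x\to\pm\infty$. We have $d_\pm(0,s)\leq C|s|^{-1/2}$. For $x\in\R$ and non-real $\zeta$,
\begin{align}\label{eqnWKB}
 \frac1n\log|\phi_\pm(x,n^2/\zeta)|\to\pm\bigl(e_x(\zeta)-e_{\pm\infty}(\zeta)\bigr),\qquad n\to\infty,
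\end{align}
and for $n\geq1$ the modulus of the left-hand side is at most $C_x(1+\Theta(\zeta))$.
\end{lemma}

\begin{proof}
It suffices to consider $\phi_+$. The function $w=\E^{x/2}\phi_+$ is obtained by iterating
\begin{align*}
 w(x)=1-z\int_x^\infty(1-\E^{x-r})\,\omega_0(r)w(r)\,dr.
\end{align*}
Set $\tilde\varrho(r)=\varrho(\max\{r,0\})$ and $R(x)=\int_x^\infty\tilde\varrho$. Since $(r-x)\tilde\varrho(r)\leq\int_x^r\tilde\varrho$, the $k$-th term is at most $|z|^kR(x)^{2k}/(2k)!$ in modulus, so that $|w|\leq\cosh(R(x)\sqrt{|z|})$. The zeros of $w$ in $z$ are real, and $w=1$ at $z=0$. By Jensen's formula, there are at most $CR(x)\sqrt r$ of them with $|z|\leq r$, which gives the bound for $d_+(0,s)$. Inserting $\log(1-s_j/\zeta)=\int_0^{s_j}(s-\zeta)^{-1}ds$ into the Hadamard product yields
\begin{align}\label{eqnTail}
 \bigl|\log|\E^{x/2}\phi_+(x,n^2/\zeta)|\bigr|\leq CR(x)\,n\,\Theta(\zeta).
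\end{align}

Now let $z=n^2z_0$ with $\im z_0>0$. For any points $x_n$ with $n\to\infty$, normalize the functions $s\mapsto\phi_+(x_n+s/n,z)$ by their Cauchy data at $s=0$. A subsequence converges in $C^1_\loc$ to a non-trivial solution of $-f''=z_0\tilde\omega f$, with $\tilde\omega$ bounded, which satisfies $\im(f'f^\ast/z_0)\geq0$ by the Lagrange identity. This inequality excludes $f(0)=0$, so $\phi_+'/(n\phi_+)$ is bounded uniformly in $x$ for large $n$. If all $x_n$ equal a Lebesgue point $x$ of $\omega_0$, then $\tilde\omega$ is the constant $\omega_0(x)$. Letting $s\to\infty$ in the inequality then forces $f'/f=-\sqrt{-z_0\omega_0(x)}$. By dominated convergence,
\begin{align*}
 \frac1n\log\Bigl|\frac{\phi_+(x,n^2/\zeta)}{\phi_+(x',n^2/\zeta)}\Bigr|\to e_x(\zeta)-e_{x'}(\zeta).
\end{align*}
Since $R(x')\to0$ as $x'\to\infty$, we obtain \eqref{eqnWKB} from \eqref{eqnTail}.
\end{proof}

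\subsection{A boundary value problem}

Let $\nu$ be a measurable function on $\R$ with $0\leq\nu(s)\leq C|s|^{-1/2}$. For $c\in\R$, the function
\begin{align}\label{eqnW}
 W(\zeta)=\re\Bigl(\frac\zeta4+c+\int_\R\frac{\nu(s)}{s-\zeta}\,ds\Bigr)
\end{align}
is locally integrable on $\C$, and its Laplacian is the distribution $-2\pi\nu'$ on the real axis. We call $\nu$ \emph{admissible} if, for some $c$, the function $W$ extends continuously to $\C\backslash\{0\}$ and is bounded near zero, and if
\begin{align}\label{eqnAdm}
 W-e_{\infty},\qquad e_{-\infty}-W,\qquad|W-e_x|\quad(x\in\R)
\end{align}
are subharmonic on $\C\backslash\{0\}$. We will use repeatedly that a non-negative continuous function is subharmonic as soon as it is subharmonic where it is positive.

\begin{remark}
The conditions \eqref{eqnAdm} express a nonlinear boundary condition. For $s>0$, the point $(s^{1/2}W(s),-2\pi s^{3/2}\nu'(s))$ has to lie on the monotone curve $x\mapsto(\ell_-(x),\ell_+(x))$, prolonged by two horizontal rays. For $s<0$, the roles of $\ell_+$ and $\ell_-$ are exchanged. The initial data enter only through this curve.
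\end{remark}

\begin{proposition}\label{propUnique}
There is at most one admissible function, up to null sets.
\end{proposition}

\begin{proof}
Let $W_1$ and $W_2$ belong to two admissible functions. We claim that $|W_1-W_2|$ is subharmonic on $\C\backslash\{0\}$. It suffices to check this near a real point $s\neq0$ with $W_1(s)>W_2(s)$. Note that $|W_i-e_x|$ is subharmonic for $x=\pm\infty$ as well, by taking limits. The values $e_x(s)$ fill the interval $[e_\infty(s),e_{-\infty}(s)]$, so one of the following cases occurs.

If $W_2(s)<e_x(s)<W_1(s)$ for some $x$, then $W_1-e_x$ and $e_x-W_2$ are subharmonic near $s$. If $W_2(s)\geq e_{-\infty}(s)$, then so are $W_1-e_{-\infty}$ and $e_{-\infty}-W_2$. If $W_1(s)\leq e_\infty(s)$, then so are $W_1-e_\infty$ and $e_\infty-W_2$. In each case the sum is $W_1-W_2$, which proves the claim.

The function $|W_1-W_2|$ is bounded near zero. It is bounded near infinity by the sub-mean value property, since it is at most $C(1+\Theta)$. By Liouville's theorem for subharmonic functions it is constant. Hence $\nu_1'=\nu_2'$, and $\nu_1=\nu_2$ because both vanish at infinity.
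\end{proof}

\subsection{Long-time asymptotics}

We need the following consequence of the compactness theorem for subharmonic functions \cite[Theorem~4.1.9]{ho83}. If subharmonic functions on a domain have a common locally integrable majorant and converge almost everywhere to a finite function, then they converge in $L^1_\loc$ and the limit agrees almost everywhere with a subharmonic function. In particular, their Riesz measures converge vaguely.

\begin{theorem}\label{thmRate}
Suppose that Hypothesis~\ref{hypDecay} holds. Then the finite limit
\begin{align}
 \cN(\xi)=\lim_{t\to\infty}t^{-1/3}N(t,\xi)
\end{align}
exists for every $\xi\in\R$. It is positive if and only if $\omega_0^+$ does not vanish almost everywhere on $(-\infty,\xi)$ and $\omega_0^-$ does not vanish almost everywhere on $(\xi,\infty)$. In this case, after translating $\xi$ to zero, there is exactly one admissible function $\nu$, and
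\begin{align}\label{eqnNnu}
 \cN(\xi)=\lim_{\delta\downarrow0}\frac1{2\delta}\int_{-\delta}^\delta\nu(s)\,ds.
\end{align}
\end{theorem}

\begin{proof}
If one of the two conditions fails, then $N$ vanishes identically by Theorem~\ref{thmCount}. So let $\xi=0$ and assume that $\ell_+(-\infty)>0$ and $\ell_-(\infty)<0$.

\emph{Step 1: Rescaling.} By \eqref{eqnShift} and \eqref{eqnSturm}, we have almost everywhere $\nu_+(t,s)\leq d_+(0,s)$ for $s<0$ and $\nu_+(t,s)\leq d_-(0,s)+1$ for $s>0$. Since $\nu_+(t,s)$ vanishes for $s$ outside of a fixed bounded set, Lemma~\ref{lemWKB} gives $\nu_+(t,s)\leq C|s|^{-1/2}$. With $t=n^3$, equation \eqref{eqnFrep} becomes
\begin{align*}
 \frac1nF_+(t,\zeta/n^2)=\frac\zeta4+c_n+\int_\R\frac{\nu_n(s)}{s-\zeta}\,ds,\qquad\nu_n(s)=\frac{\nu_+(t,s/n^2)}n\leq C|s|^{-1/2},
\end{align*}
where $c_n\in\R$. Take any sequence of times that tends to infinity. After passing to a subsequence, $|s|^{1/2}\nu_n$ converges weak-$\ast$ in $L^\infty(\R)$ to some $|s|^{1/2}\nu$, and $c_n\to c\in[-\infty,\infty]$. Let $W_0$ be the function \eqref{eqnW} with this $\nu$ and the constant zero. Then
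\begin{align}\label{eqnFlim}
 \pm\frac1n\re F_\pm(t,\zeta/n^2)-c_n\to W_0(\zeta)
\end{align}
for non-real $\zeta$, and the moduli of the left-hand sides have a locally integrable majorant on $\C$. This is clear for $F_+$. For $F_-$, we use that $\E^{F_++F_-}=D(0,\cdot\,)/D(t,\cdot\,)$ and that
\begin{align}\label{eqnDbound}
 \tfrac12|\im\zeta|\leq|D(t,\zeta)|\leq C\bigl(1+|\zeta|+|\im\zeta|^{-1}\bigr)
\end{align}
by \eqref{eqnMrep}, so that $n^{-1}\log|D(t,\zeta/n^2)|\to0$ with such a majorant.

For $x\in\R$ and $z=1/\zeta$, consider the function
\begin{align*}
 S_x(t,\zeta)=\frac1{D(0,\zeta)}\biggl(\frac{\phi_-(x,z)}{\phi_-(0,z)}\,\E^{F_+(t,\zeta)}-\frac{\phi_+(x,z)}{\phi_+(0,z)}\,\E^{F_-(t,\zeta)}\biggr).
\end{align*}
It is the value of $f$ at $(t,0)$ for the solution of \eqref{eqnX} and \eqref{eqnT} with $f=0$ and $g=-2z$ at $(0,x)$. Hence it is analytic for $\zeta\neq0$, and $S_0=S$ is entire. By \eqref{eqnWKB} and \eqref{eqnFlim}, the two terms in the bracket, evaluated at $\zeta/n^2$, have the moduli
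\begin{align}\label{eqnTwoTerms}
 \exp\bigl(\pm n(c_n+W_0(\zeta)-e_x(\zeta))+o(n)\bigr).
\end{align}
Moreover, the subharmonic functions $V_{x,n}(\zeta)=n^{-1}\log|S_x(t,\zeta/n^2)|$ are bounded from above by $|c_n|$ plus a fixed locally integrable function.

\emph{Step 2: The constant $c$ is finite.} If $c=\infty$, then $V_{x,n}-c_n\to W_0-e_x$ by \eqref{eqnTwoTerms}. Taking $x=0$ shows that $W_0$ has a non-negative Laplacian on $\C$. So $\nu$ is non-increasing and therefore zero. But then $-e_x$ is subharmonic on $\C\backslash\{0\}$ for all $x$, which contradicts $\ell_+(-\infty)>0$. If $c=-\infty$, then we find in the same way that $\nu=0$ and that all $e_x$ are subharmonic, which contradicts $\ell_-(\infty)<0$.

\emph{Step 3: The function $\nu$ is admissible.} Set $W=W_0+c$. The functions $\phi_\pm(0,1/\zeta)\E^{F_\pm(t,\zeta)}$ are values of solutions of the Lax pair and hence analytic for $\zeta\neq0$. Their rescaled logarithms converge to $W-e_\infty$ and $e_{-\infty}-W$, respectively, so these agree almost everywhere with subharmonic functions. The sum of these two upper semicontinuous functions is continuous, and thus each of them is. Hence $W$ extends continuously to $\C\backslash\{0\}$.

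The function $W-e_x$ is harmonic and not identically zero in both half-planes, so it is nonzero almost everywhere. By \eqref{eqnTwoTerms}, we get $V_{x,n}\to|W-e_x|$ almost everywhere, and this limit is subharmonic on $\C\backslash\{0\}$. For $x=0$, we even see that $|W|$ extends to a subharmonic function on $\C$, so that $W$ is bounded near zero. Thus $\nu$ is admissible. By Proposition~\ref{propUnique}, it does not depend on the subsequence.

\emph{Step 4: Convergence.} The Riesz measure $\lambda$ of $|W|$ has no mass at zero because $|W|$ is bounded from below. It is the vague limit of the zero counting measures of $S(t,\,\cdot\,/n^2)$ divided by $n$. By \eqref{eqnSturm} and Lemma~\ref{lemUni}, for $|s|\leq\delta$ the numbers $N(t)$ and $n\nu_n(s)$ differ by at most two plus the number of these zeros in $[-\delta,\delta]$. Therefore,
\begin{align*}
 \limsup_{n\to\infty}\Bigl|\frac{N(t)}n-\frac1{2\delta}\int_{-\delta}^\delta\nu(s)\,ds\Bigr|\leq\lambda([-\delta,\delta]).
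\end{align*}
Letting $\delta\downarrow0$ shows that both $N(t)/n$ and the averages of $\nu$ converge, with the same finite limit. As $\nu$ is unique, this holds without passing to a subsequence.

\emph{Step 5: Positivity.} Suppose that $\nu=0$ on $(0,\infty)$. Then $W$ is harmonic near the positive axis and $W(s)\to\infty$ as $s\to\infty$. Choose $x$ with $\ell_+(x)>0$. Near large $s$, the function $|W-e_x|=W-e_x$ has a negative Laplacian, which is impossible. In the same way, $\ell_-(\infty)<0$ shows that $\nu$ does not vanish on $(-\infty,0)$. On the other hand, \eqref{eqnUni} says that $\nu_n\leq(N(t)+2)/n$ holds on at least one of the two semi-axes. Hence $\nu\leq\cN(0)$ almost everywhere on one of them, and so $\cN(0)>0$.
\end{proof}

Equivalently, the breaking times of a characteristic with $\cN(\xi)>0$ satisfy the Weyl type law $T_j(\xi)\sim(j/\cN(\xi))^3$ as $j\to\infty$.

\section{The number of singular points}\label{secCusps}

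Finally, we pass from single characteristics to the profile $u(t,\cdot\,)$.

\begin{theorem}\label{thmCusps}
Suppose that Hypothesis~\ref{hypDecay} holds, that $\omega_0$ is continuous, and that there are points $-\infty=\xi_0<\xi_1<\dots<\xi_{m+1}=\infty$ such that $\omega_0\geq0$ or $\omega_0\leq0$ on each interval $(\xi_i,\xi_{i+1})$. Then $\Sigma(t)$ is finite for all $t$ and
\begin{align}\label{eqnCusps}
 \lim_{t\to\infty}t^{-1/3}\,\#\Sigma(t)=\sum_{i=0}^m|\cN(\xi_{i+1})-\cN(\xi_i)|,
\end{align}
where $\cN(\pm\infty)=0$. This limit is positive if $\omega_0(x_1)>0>\omega_0(x_2)$ for some $x_1<x_2$. Otherwise $\Sigma(t)$ is always empty. For almost every $t$, all points of $\Sigma(t)$ are cusps of $u(t,\cdot\,)$ with exponent $2/3$.
\end{theorem}

\begin{proof}
Here $u_0\in C^2(\R)$, and $U_\xi=2\psi\psi_t$ and $P_\xi=Q\psi^2$ are continuous. Hence $\psi$ and $\psi_t$ are continuously differentiable in $\xi$. We have
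\begin{align*}
 \psi\psi_{t\xi}-\psi_t\psi_\xi=\tfrac12\bigl(U\psi^4-\omega_0(\xi)\bigr),
\end{align*}
since both sides agree at time zero and have the time derivative $\frac12(U^2-P)_\xi\psi^2$. At a zero of $\psi$ this gives $\psi_t\psi_\xi=\omega_0/2$. Where $T_j$ is finite, we thus get
\begin{align}\label{eqnTj}
 T_j'(\xi)=-\frac{\omega_0(\xi)}{2\,\psi_t(T_j(\xi),\xi)^2}.
\end{align}
Consequently, each $T_j$ is monotone on each of our intervals, in a direction that does not depend on $j$. Moreover, $T_j(\xi)\to\infty$ as $|\xi|\to\infty$ because $u_0'(\xi)\to0$.

Fix $t$. Only finitely many $T_j$ take the value $t$, and each level set $\{T_j=t\}$ has at most $m+1$ components. At most $m$ indices $j$ satisfy $T_j(\xi_i)=t$ for some $i$. For any other $j$, the level set has one component in $(\xi_i,\xi_{i+1})$ if exactly one of $T_j(\xi_i)$ and $T_j(\xi_{i+1})$ is less than $t$, and none otherwise. With $N(t,\pm\infty)=0$, it follows that
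\begin{align*}
 \#\Sigma(t)=\sum_{i=0}^m|N(t,\xi_{i+1})-N(t,\xi_i)|+\OO(1),
\end{align*}
and Theorem~\ref{thmRate} gives \eqref{eqnCusps}. The sum is at least $2N(t,\xi)$ for every $\xi$, so the claims about positivity follow from Theorem~\ref{thmRate} and Corollary~\ref{corInfinite}.

By Sard's theorem, almost every $t$ is a regular value of all $T_j$. Then $\psi_\xi\neq0$ at each zero $\xi$ of $\psi(t,\cdot\,)$. By \eqref{eqnSquares}, the increments of $y$ and $U$ from $\xi$ to $\xi+\eta$ are asymptotic to $\frac13\psi_\xi^2\eta^3$ and $\psi_t\psi_\xi\eta^2$, respectively, which is the last claim.
\end{proof}

In the model case of a balanced collision, the boundary value problem can be solved explicitly. Recall the lemniscate constant $\varpi$ from \eqref{eqnLemniscate}.

\begin{corollary}\label{corExplicit}
Suppose that Hypothesis~\ref{hypDecay} holds and that $\omega_0$ is continuous, non-negative on $(-\infty,0)$ and non-positive on $(0,\infty)$, with
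\begin{align}
 \int_{-\infty}^0\sqrt{|\omega_0(x)|}\,dx=\int_0^\infty\sqrt{|\omega_0(x)|}\,dx=A>0.
\end{align}
Then, as $t\to\infty$,
\begin{align}
 \#\Sigma(t)\sim2N(t,0)\sim\frac3{2\pi}\Bigl(\frac{4A}\varpi\Bigr)^{2/3}t^{1/3}.
\end{align}
\end{corollary}

\begin{proof}
Set $\beta=(4A/\varpi)^{2/3}$ and consider the Herglotz--Nevanlinna function
\begin{align*}
 F(\zeta)=\frac14\int_0^1\sqrt{\zeta^2-\beta^2\tau^{-4/3}}\,d\tau,
\end{align*}
where the roots behave like $\zeta$ at infinity. It is continuous on the closed upper half-plane, and $F(\zeta)-\zeta/4\to0$ as $\zeta\to\infty$. Hence $W=\re F$ has the form \eqref{eqnW} with $c=0$ and
\begin{align*}
 \nu(s)=\frac1{4\pi}\int_0^1\sqrt{\max\{\beta^2\tau^{-4/3}-s^2,0\}}\,d\tau.
\end{align*}
Since $\int_0^1\sqrt{r^{-4/3}-1}\,dr=3\int_0^1\sqrt{1-x^4}\,dx=\varpi$, extending the integration to $(0,\infty)$ would give $A/(\pi\sqrt{|s|})$. Thus both $\nu(s)$ and $A/(\pi\sqrt{|s|})-\nu(s)$ are non-increasing in $|s|$, and the latter vanishes for $|s|\geq\beta$. On the positive axis, the Laplacian of $W$ therefore has a density between $0$ and $As^{-3/2}$, with equality to $As^{-3/2}$ for $s>\beta$. Moreover, $W(s)=0$ for $0<s\leq\beta$ and $W(s)>0$ for $s>\beta$.

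We check \eqref{eqnAdm} near the positive axis; the negative axis is symmetric. The first two functions are subharmonic there since $\ell_+(\infty)=0$ and $\ell_+(-\infty)=A$. For the third one, note that $W(s)\geq0\geq e_x(s)$. If $W(s)>e_x(s)$, then either $s>\beta$, or $\ell_-(x)<0$ and hence $\ell_+(x)=0$. In both cases $W-e_x$ is subharmonic near $s$. So $\nu$ is admissible, and \eqref{eqnNnu} gives $\cN(0)=\nu(0)=3\beta/(4\pi)$. It remains to apply Theorem~\ref{thmCusps}.
\end{proof}

\end{document}
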